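# Persistent homology determines immersed manifolds: all dimensions, fewest reflections, and the sharp stability exponent for curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frosini and Landi proved that a generic closed plane curve is determined by the degree-0 persistent Betti numbers of its four coordinate reflections. They left the case of surfaces open. We prove uniqueness for all C¹ hypersurfaces without self-tangency, and for generic immersions of every dimension and codimension. We determine exactly which sets of reflections suffice in these cases. For curves of bounded length and curvature we prove inverse stability with Hölder exponent 2/3, and show that this exponent is optimal.

## 1. Introduction

### 1.1 Setting

Throughout, $M$ and $N$ are closed smooth $m$-manifolds, not necessarily connected or orientable, and $1\le m<n$. Immersions are of class $C^1$, and $T_xf=\operatorname{im}d_xf$. An immersion is *clean* if it has no self-tangency, that is, if $f(x)=f(y)$ and $T_xf=T_yf$ imply $x=y$. We write $f\sim g$ if $f=g\circ h$ for a $C^1$ diffeomorphism $h$.

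For $u,v\in\mathbb R^n$, write $u\prec v$ if $u_i<v_i$ for all $i$. The degree-0 *persistence module* of $f:M\to\mathbb R^n$ is $\mathbb H(f)_u=H_0(\{f\prec u\};\mathbb R)$. Its *rank invariant*, or persistent Betti number function, is
$$\rho_f(u,v)=\#\{\text{components of }\{f\prec v\}\text{ that meet }\{f\prec u\}\},\qquad u\prec v .$$
The group $\Sigma_n=\{\pm1\}^n$ of *reflections* acts by $sf=(s_1f_1,\dots,s_nf_n)$.

Let $d_B$ be the bottleneck distance between the degree-0 barcodes of two real functions. The *matching distance* of [1] is
$$D(f,g)=\sup d_B\big(\max_i\lambda_i(f_i-p_i),\ \max_i\lambda_i(g_i-p_i)\big).$$
The supremum is over $p\in\mathbb R^n$ and $\lambda\in(0,1]^n$ with $\max_i\lambda_i=1$. For nonempty $S\subseteq\Sigma_n$, put $D_S(f,g)=\max_{s\in S}D(sf,sg)$.

Let $d_H(f,g)$ be the Hausdorff distance between the images. Let $d_F(f,g)=\inf_h\|f-g\circ h\|_\infty$, where $h$ runs over $C^1$ diffeomorphisms.

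### 1.2 Previous results

Frosini and Landi [8] proved two theorems about clean immersions $S^1\to\mathbb R^2$ with at most double points.

* **Uniqueness** [8, Theorem 4.1]. If $\rho_{sf}=\rho_{sg}$ for all four $s\in\Sigma_2$, then $f\sim g$.
* **Stability** [8, Theorem 4.5]. On a class $\mathcal F_k$ of uniformly generic curves of bounded size, length and curvature, $d_F\to0$ uniformly as $D_{\Sigma_2}\to0$. The proof is by compactness and gives no rate.

They remark that their method adapts to curves in $\mathbb R^n$, and they leave surfaces open. To my knowledge these are still the best results on this problem.

Later injectivity theorems use different data. The persistent homology and Euler characteristic transforms determine a compact definable set from its height filtrations in all directions [12, 9, 7]. Finitely many directions suffice for polyhedra satisfying geometric bounds [7]. The Reeb transform determines constructible surfaces in $\mathbb R^3$, again from all directions [4]. For definable maps, inclusion–exclusion recovers $\chi(f^{-1}(p))$ from the filtrations of all the $sf$, but this uses tameness and homology in every degree. Fibres of multiparameter persistence on a fixed simplicial complex are described in [11].

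### 1.3 New results

**Theorem A (arbitrary immersions).** *Let $f:M\to\mathbb R^n$ and $g:N\to\mathbb R^n$ be immersions, and let $S\subseteq\Sigma_n$. Assume one of the following.*

*(a) $n=m+1$, $S\cup(-S)=\Sigma_n$, and $\rho_{sf}=\rho_{sg}$ for all $s\in S$.*

*(b) $m=1$, each product $s_is_j$ with $i\ne j$ takes both signs on $S$, and $\rho_{sf}=\rho_{sg}$ for all $s\in S$.*

*(c) $m<n$ are arbitrary, $S\cup(-S)=\Sigma_n$, and $\mathbb H(sf)\cong\mathbb H(sg)$ for all $s\in S$.*

*Then $f(M)=g(N)$, and $\#f^{-1}(p)=\#g^{-1}(p)$ for $\mathcal H^m$-almost every $p$. If $f$ and $g$ are clean, then $f\sim g$.*

*In (a) and (b) the condition on $S$ is necessary, even for smooth embeddings. The least number of reflections is therefore $2^m$ for hypersurfaces and $1+\lceil\log_2n\rceil$ for curves.*

Part (a) settles the case of surfaces in $\mathbb R^3$. For plane curves it gives the uniqueness theorem of [8] with two reflections instead of four.

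Call an immersion *generic* if it is clean and, on a dense subset of $M$, any $m$ of the differentials $df_1,\dots,df_n$ are linearly independent. By the jet and multijet transversality theorems [10], generic immersions are residual among smooth immersions.

Regard $S$ as an $|S|\times n$ matrix of signs. Its *sign rank* is the least rank of a real matrix whose entries are nonzero and have these signs.

**Theorem B (generic immersions, any codimension).** *Suppose $M$ immerses in $\mathbb R^n$, and let $\emptyset\ne S\subseteq\Sigma_n$. The following are equivalent.*

*(i) Any generic $f:M\to\mathbb R^n$ and $g:N\to\mathbb R^n$ with $\rho_{sf}=\rho_{sg}$ for all $s\in S$ satisfy $f\sim g$.*

*(ii) The sign rank of $S$ is greater than $m$.*

*In particular, at least $m+1$ reflections are needed. Suitable $2^m$ reflections always suffice, and suitable $m+1$ suffice when $n\ge2^m$.*

Let $\mathcal C_k$ be the set of immersions of $S^1$ into the ball of radius $k$ about $0\in\mathbb R^n$ that have length at most $k$ and whose unit tangent is $k$-Lipschitz in arc length. No genericity is required. Let $S_0$ consist of the identity and the $n$ reflections that change a single sign.

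**Theorem C (sharp stability).** *There is $C=C(n,k)$ such that*
$$d_H(f,g)\le C\,D_{S_0}(f,g)^{2/3}\qquad\text{for all }f,g\in\mathcal C_k .$$
*The exponent is optimal. For some $k$ and all large integers $q$ there are smooth embeddings $f_q,g_q\in\mathcal C_k$, converging in $C^1$ to one embedded plane curve, with*
$$d_H(f_q,g_q)\ge q^{-2},\qquad D_{\Sigma_n}(f_q,g_q)\le q^{-3}.$$

**Theorem D (stability up to reparametrization).** *Let $\mathcal K\subset C^1(M,\mathbb R^n)$ be a compact set of clean immersions. Then $d_F\le C_{\mathcal K}\,d_H$ on $\mathcal K$. Consequently:*

*(i) If $M=S^1$, then $d_F\le C\,D_{S_0}^{2/3}$ on $\mathcal K\cap\mathcal C_k$, with $C$ depending on $\mathcal K$ and $k$.*

*(ii) If $m,n,S$ are as in Theorem A(a) or A(b), then $d_F\to0$ uniformly on $\mathcal K$ as $D_S\to0$.*

Take the members of $\mathcal F_k$ at constant speed, as the proof in [8] does. By Arzelà–Ascoli and [8, Lemma 4.4], they lie in such a set $\mathcal K$. So the stability theorem of [8] holds with $\delta=c\,\varepsilon^{3/2}$, and by Theorem C no smaller power of $\varepsilon$ works.

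**Sources of ideas.** Detecting a point by the component born at the corner of an orthant is the idea of [8]. The link between births and Pareto points is well known; see [2, 3]. The proof of Theorem C uses the inclusion–exclusion of Euler calculus, and it trades bottleneck distance against the number of long bars, as in [6].

## 2. Preliminaries

Write $\mathbf 1=(1,\dots,1)$, and let $z_I$ denote the projection of $z\in\mathbb R^n$ to the coordinates in $I$.

**Rank invariants.** Fix $u\prec w\prec v$. Only finitely many components of $\{f\prec w\}$ meet the compact set $\{f\le u\}$. Choose a point of $\{f\prec u\}$ in each component that contains one. Then $\rho_f(u,v)$ counts these points up to connection by paths in $\{f\prec v\}$, and finitely many paths witness all the connections.

Hence $\rho_f(u,v)$ is finite and does not change when $u$ or $v$ is slightly decreased. For small $t>0$ it also equals the corresponding count for closed sublevel sets at $(u-t\mathbf 1,v-t\mathbf 1)$. Thus the data used in [8] determine $\rho_f$.

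We use the following standard facts about continuous real functions on closed manifolds [5]. The function $\rho_F$ determines the barcode of $F$. If $F$ and $F'$ have the same domain, then $d_B(F,F')\le\|F-F'\|_\infty$. If $d_B(F,F')<\delta$, then
$$\rho_F(a-\delta,b+\delta)\le\rho_{F'}(a,b)\quad(a<b),\qquad |\min F-\min F'|\le\delta. \tag{1}$$
Together with the left continuity just noted, (1) shows that $D(f,g)=0$ implies $\rho_f=\rho_g$.

**Tangent planes.** Suppose two $C^1$ submanifolds of dimension $m$ meet at a point with different tangent planes. Then some defining function of the second has nonzero differential on the first. Near that point their intersection therefore lies in an $(m-1)$-manifold. It follows that for immersions $f$ and $g$:

**(T)** For $\mathcal H^m$-almost every $p\in f(M)\cup g(N)$, all sheets of $f$ and $g$ through $p$ have the same tangent plane $T(p)$.

Let $\mathrm{Gr}$ be the Grassmannian of $m$-planes in $\mathbb R^n$, and let $\tilde f(x)=(f(x),T_xf)\in\mathbb R^n\times\mathrm{Gr}$. Let $V_f$ be the image under $\tilde f$ of the volume measure induced by $f$. This is the varifold of $f$, and its support is $\tilde f(M)$. Put $W=V_f-V_g$. By (T) and the area formula,
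$$\int\Phi\,dW=\int\Phi(p,T(p))\,\big(\#f^{-1}(p)-\#g^{-1}(p)\big)\,d\mathcal H^m(p) \tag{2}$$
for every bounded Borel function $\Phi$.

**Lemma 1.** *Clean immersions $f,g$ with the same image satisfy $f\sim g$.*

*Proof.* By (T), $\tilde f(x)\in\tilde g(N)$ for almost every $x$, and hence for every $x$ by continuity. By symmetry, $\tilde f(M)=\tilde g(N)$. Both lifts are injective, so $h=\tilde g^{-1}\circ\tilde f$ is a homeomorphism with $g\circ h=f$. Locally $g$ has a $C^1$ left inverse, so $h$ is $C^1$. The same holds for $h^{-1}$. ∎

## 3. What persistence detects directly

Put $F_p=\max_i(f_i-p_i)$, so that $\{F_p<t\}=\{f\prec p+t\mathbf 1\}$. Let $O_s=\{z:s_iz_i\ge0\text{ for all }i\}$.

**Lemma 2.** *Suppose $p=f(x)$, $d_xf$ is injective, and $T_xf\cap O_{\mathbf 1}=\{0\}$. Then $F_p$ increases strictly along rays in a small coordinate ball centred at $x$.*

*Proof.* Use coordinates $\xi$ centred at $x$. Since $T_xf$ also meets $-O_{\mathbf 1}$ only in $0$, there is $c>0$ with $\max_i d_xf_i(\xi)\ge2c|\xi|$. Let $\xi\ne0$ be small, and let $i$ attain the maximum in $F_p(\xi)$. Then $f_i(\xi)-p_i\ge c|\xi|$, so
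$$d_\xi f_i(\xi)=f_i(\xi)-p_i+o(|\xi|)>0 .$$
Thus $F_p$ has positive right derivative along rays. ∎

### 3.1 From the module

**Proposition 3.** *If $\mathbb H(sf)\cong\mathbb H(sg)$, then $W$ vanishes on $\mathbb R^n\times\{T:T\cap O_s=\{0\}\}$.*

*Proof.* Replacing $f,g$ by $sf,sg$, assume $s=\mathbf 1$. Let $p$ be as in (T), with $T(p)\cap O_{\mathbf 1}=\{0\}$. Take disjoint closed balls as in Lemma 2 around the points of $f^{-1}(p)$. Choose $\varepsilon>0$ so that they cover $f^{-1}(p+[-\varepsilon,\varepsilon]^n)$.

Let $v=p+t\mathbf 1$ with $0<t<\varepsilon$. The cokernel of
$$\bigoplus_i\mathbb H(f)_{v-\varepsilon e_i}\longrightarrow\mathbb H(f)_v$$
has as a basis the components of $\{F_p<t\}$ on which $f\ge v-\varepsilon\mathbf 1$. All such components lie in the chosen balls. For small $t$, the set $\{F_p<t\}$ meets each ball in one star-shaped component, which shrinks to the centre as $t\to0$. So the cokernel has dimension $\#f^{-1}(p)$.

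We can use the same $\varepsilon$ and $t$ for $g$. Hence $\#f^{-1}(p)=\#g^{-1}(p)$, and (2) applies. ∎

### 3.2 From the rank invariant

The rank invariant does not directly give this cokernel. It counts births, and a birth can occur on a face of the orthant, far from its corner. We separate such births by a measure-theoretic argument.

Call $T\in\mathrm{Gr}$ *$s$-visible* if there is a set $I$ of $m+1$ coordinates such that the projection of $T$ to $\mathbb R^I$ is a hyperplane with a normal vector $\nu$ satisfying $s_i\nu_i>0$ for all $i\in I$. This is an open condition on $T$.

**Proposition 4.** *If $\rho_{sf}=\rho_{sg}$, then $W$ vanishes on $\mathbb R^n\times\{T:T\text{ is }s\text{-visible}\}$.*

*Proof.* Assume $s=\mathbf 1$.

*Step 1: counting births.* For $t>0$, the number
$$\lim_{r\downarrow0}\rho_f(p+r\mathbf 1,p+t\mathbf 1)-\rho_f(p,p+t\mathbf 1)$$
counts the components of $\{F_p<t\}$ on which the minimum of $F_p$ is exactly $0$. Let $\mathrm{Min}_f(p)$ be the set of local minimum points of $F_p$ with value $0$. If this set is finite, its points are strict local minima, and for small $t$ the count equals $\#\mathrm{Min}_f(p)$. Therefore
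$$\#\mathrm{Min}_f(p)=\#\mathrm{Min}_g(p)\quad\text{whenever both sets are finite.} \tag{3}$$

*Step 2: Pareto values form null sets.* Let $\varphi=f\sqcup g:M\sqcup N\to\mathbb R^n$. For a nonempty set $J$ of coordinates, call $x$ a *$J$-Pareto point* if it has a neighbourhood $U$ containing no $x'$ with $\varphi_J(x')\prec\varphi_J(x)$.

In that case $\varphi_J(x)$ lies on the boundary of the open set $\varphi_J(U)+(0,\infty)^J$. This boundary meets each line parallel to $\mathbf 1$ at most once, so it is Lebesgue null. Taking $U$ from a countable base, we obtain a Borel null set $P_J\subset\mathbb R^J$ that contains $\varphi_J(x)$ for every $J$-Pareto point $x$.

If $x$ lies in $\mathrm{Min}_f(p)$ or $\mathrm{Min}_g(p)$, then it is a $J$-Pareto point for its *active set* $J=\{j:\varphi_j(x)=p_j\}$. In particular, $p_J\in P_J$.

*Step 3: good values.* Fix $I$ with $|I|=m+1$, and let $K$ be its complement. If $K$ is empty, regard $\mathbb R^K$ as a point of measure one. Let $\Omega\subset M\sqcup N$ be the open set of points whose tangent plane is $\mathbf 1$-visible by means of $I$. Call $q\in\mathbb R^I$ *good* if:

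* the fibre $\varphi_I^{-1}(q)$ is finite;
* for almost every $w\in\mathbb R^K$, we have $(q,w)_J\notin P_J$ for every nonempty $J\not\supseteq I$.

We claim that $\varphi_I(x)$ is good for almost every $x\in\Omega$. By the area formula, the first condition holds for $\mathcal H^m$-almost every $q$, and $\varphi_I$ is an immersion on $\Omega$.

For the second condition, note that a hyperplane of $\mathbb R^I$ whose normal has no zero entry projects onto every proper coordinate subspace. So for $J\not\supseteq I$ the map
$$\Omega\times\mathbb R^K\to\mathbb R^J,\qquad(x,w)\mapsto(\varphi_I(x),w)_J$$
is a $C^1$ submersion. The preimage of $P_J$ is therefore null, and Fubini's theorem proves the claim.

*Step 4: the remaining coordinates.* Let $q$ be good. Let $E_f$ and $E_g$ be the finite sets of $I$-Pareto points in $f_I^{-1}(q)$ and $g_I^{-1}(q)$.

For almost every $w$, Step 2 shows that the active set of each point of $\mathrm{Min}_f(q,w)$ contains $I$. Discard also those $w$ that share a coordinate with $\varphi_K(x)$ for some $x$ in the finite fibre over $q$. Then each active set equals $I$, and so
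$$\mathrm{Min}_f(q,w)=\{x\in E_f:f_K(x)\prec w\}.$$
The same holds for $g$. By (3), the finite measures $\sum_{x\in E_f}\delta_{f_K(x)}$ and $\sum_{y\in E_g}\delta_{g_K(y)}$ have the same distribution function almost everywhere. Hence they are equal.

For almost every $x\in\Omega$, the point $p=\varphi(x)$ satisfies (T) and $q=p_I$ is good. By Lemma 2 applied to $\varphi_I$, every point of $\varphi^{-1}(p)$ is then $I$-Pareto. Comparing the two measures at $p_K$ gives $\#f^{-1}(p)=\#g^{-1}(p)$. Now apply (2), for each of the finitely many sets $I$. ∎

## 4. Propagation and uniqueness

Section 3 says nothing about tangent planes that contain a coordinate axis, and such planes may occur on open subsets of $M$. The next result shows that two closed immersions cannot differ only there.

**Proposition 5.** *If $W$ vanishes on $\mathbb R^n\times\{T:T\text{ contains no }e_i\}$, then $W=0$.*

*Proof.* Suppose the compact set $Z=\operatorname{supp}W$ is nonempty. Among the planes occurring in $Z$, choose $T$ containing as few of the vectors $e_j$ as possible. By hypothesis it contains some $e_i$. Choose $(p,T)\in Z$, with this $T$, so that $p_i$ is maximal.

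A plane near $T$ contains no $e_j$ that lies outside $T$. By minimality, every plane near $T$ that occurs in $Z$ therefore contains $e_i$.

Near $(p,T)$ use coordinates $(y,z,A)\in T\times T^\perp\times\mathrm{Hom}(T,T^\perp)$, standing for the point $p+y+z$ and the plane $\operatorname{graph}A$. Finitely many points of $M\sqcup N$ lift to $(p,T)$. They have disjoint neighbourhoods whose images are graphs of $C^1$ maps $\phi_a$, with $\phi_a(0)=0$ and $d_0\phi_a=0$. Put $\sigma_a=1$ for the sheets of $f$ and $\sigma_a=-1$ for those of $g$.

By compactness, the lifts of all points outside these neighbourhoods miss a product $\mathcal N=B\times B'\times B''$ of small balls about $0$. Shrink $B$ so that the lifts of the graphs over $B$ lie in $\mathcal N$. Then
$$\int_{\mathcal N}\Phi\,dW=\int_B\sum_a\sigma_a\,\Phi(y,\phi_a(y),d_y\phi_a)\,\mathcal J(d_y\phi_a)\,dy, \tag{4}$$
where $\mathcal J(A)=\sqrt{\det(1+A^*A)}$. Moreover, $Ae_i=0$ on $Z\cap\mathcal N$.

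Let $\chi\in C_c(B)$ and $\eta\in C^1(T^\perp)$. The function $\Phi=\chi(y)\,d_z\eta(Ae_i)/\mathcal J(A)$ vanishes on $Z\cap\mathcal N$. So (4) gives
$$\int_B\chi(y)\,\partial_{e_i}\Big(\sum_a\sigma_a\,\eta(\phi_a(y))\Big)\,dy=0 .$$
Thus the sum is constant in the direction $e_i$, for every $\eta$. Setting $\hat\phi_a(y)=\phi_a(y-y_ie_i)$, we obtain
$$\sum_a\sigma_a\delta_{\phi_a(y)}=\sum_a\sigma_a\delta_{\hat\phi_a(y)}\qquad(y\in B).$$

As in (T), for almost every $y$, any two of the maps $\phi_a,\hat\phi_b$ that agree at $y$ have the same derivative there. We may therefore replace each $\phi_a$ by $\hat\phi_a$ in (4). Hence, within $\mathcal N$, the measure $W$ is invariant under translation along $e_i$. So $(p+te_i,T)\in Z$ for small $t>0$, contradicting the choice of $p$. ∎

**Proof of Theorem A, except necessity.** Let $T$ contain no $e_i$.

In case (a), a normal vector of $T$ has no zero entry. Its sign vector is $\pm s$ for some $s\in S$, so $T$ is $s$-visible.

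In case (b), $T$ is spanned by a vector $v$ with $v_iv_j\neq0$ for some $i\ne j$. Choose $s\in S$ with $s_is_jv_iv_j<0$. Then $T$ is $s$-visible with $I=\{i,j\}$.

In case (c), $T^\perp$ lies in no coordinate hyperplane, so it contains a vector with no zero entry. Its sign vector is $\pm s$ for some $s\in S$, and then $T\cap O_s=\{0\}$.

In each case Proposition 3 or 4 verifies the hypothesis of Proposition 5, so $V_f=V_g$. Taking supports gives $f(M)=g(N)$. Formula (2) gives the equality of multiplicities, and Lemma 1 gives $f\sim g$ in the clean case. ∎

**Proof of Theorem B, (ii)⇒(i).** Let $x$ be a point at which any $m$ of the $df_i$ are independent, and put $T=T_xf$. If $T$ met the interior of $O_s$ for every $s\in S$, the sign rank would be at most $m$. So $T$ misses the interior of some $O_s$ with $s\in S$.

By separation, $0$ lies in the convex hull of the linear forms $s_iz_i|_T$. By Carathéodory's theorem it is a convex combination of at most $m+1$ of them. Any $m$ of the forms are independent, so exactly $m+1$ coefficients are positive. Thus $T$ is $s$-visible.

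By Proposition 4, $V_f=V_g$ near $\tilde f(x)$, so $f(x)\in g(N)$. Such points $x$ are dense, so $f(M)\subseteq g(N)$. Symmetry and Lemma 1 finish the proof. ∎

## 5. Too few reflections

**Proposition 6.** *Suppose $T_xf$ meets the interior of $O_s$ for every $s\in S$. Then there are immersions $g$, arbitrarily $C^1$-close to $f$, such that $g(M)\ne f(M)$ and, for every $s\in S$, the maps $sf$ and $sg$ have isomorphic persistence modules in every degree. If $f$ is smooth, embedded or generic, then $g$ can be chosen likewise.*

*Proof.* For each $s\in S$, multiply a suitable constant vector field in a chart by a bump function. This gives a smooth field $\xi_s$ on $M$ such that, for all $i$, we have $s_i\,df_i(\xi_s)\le0$ everywhere and $s_i\,df_i(\xi_s)\le-2$ on a neighbourhood $U$ of $x$. We take the same $U$ for all $s$.

Let $g-f$ be $C^1$-small with compact support in $U$, and put $f^t=(1-t)f+tg$ for $0\le t\le1$. We may assume $|g-f|\le1$ and $s_i\,df^t_i(\xi_s)\le-1$ on $U$. Let $\psi_t$ be the flow of $\xi_s$. Differentiation shows that every coordinate of
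$$t\mapsto sf^t(\psi_t(y))\qquad\text{and of}\qquad t\mapsto sf^{1-t}(\psi_t(y))$$
is nonincreasing.

Hence, for every $u$, the map $\psi_1$ sends $\{sf\prec u\}$ into $\{sg\prec u\}$, and sends $\{sg\prec u\}$ into $\{sf\prec u\}$. For $t\ge0$, the flow $\psi_t$ maps each of these sets into itself. So both composites are homotopic to the identity. Since $\psi_1$ does not depend on $u$, it induces isomorphisms of persistence modules. The same argument works for closed sublevel sets.

Now take $g=f+r\chi a$. Here $\chi$ is a bump function supported in $U$ with $\chi(x)=1$, and $a$ is a vector outside the finitely many tangent planes of $f$ at the point $f(x)$. For small $r\neq0$ we have $g(x)\notin f(M)$.

Being an embedding is a $C^1$-open condition. So is being clean, by compactness and uniform local injectivity. If $f$ is generic, choose a countable dense set of points at which all $m\times m$ minors of $df$ are nonzero. At these points the minors of $dg$ are nonzero polynomials in $r$. So $g$ is generic for all but countably many small $r$. ∎

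**End of the proof of Theorem B.** If the sign rank is at most $m$, some $m$-plane meets the interior of every $O_s$ with $s\in S$. This is an open condition on the plane. Rotate an immersion of $M$ so that it has such a tangent plane, and approximate it by a generic immersion. Proposition 6 shows that (i) fails.

For the counts, consider $2^m$ vectors in $\mathbb R^{m+1}$ whose sign patterns represent all of $\Sigma_{m+1}/\pm$. They span $\mathbb R^{m+1}$: given $\lambda\ne0$, one of them agrees in sign with $\lambda$ or with $-\lambda$ on the support of $\lambda$, and so is not orthogonal to $\lambda$.

Use these patterns as the first $m+1$ entries of $2^m$ rows of $S$. Alternatively, if $n\ge2^m$, use them as columns of a matrix $S$ with $m+1$ rows. In both cases the sign rank exceeds $m$. ∎

**Necessity in Theorem A.** In (a), suppose $\sigma\notin S\cup(-S)$. The hyperplane $\sigma^\perp$ meets the interior of every $O_s$ with $s\ne\pm\sigma$. It is the tangent plane of $f$ at a maximum of $\sigma\cdot f$. So Proposition 6 applies to every closed immersed hypersurface.

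In (b), suppose $s_is_j$ is constant on $S$. Apply the preceding paragraph to a circle in the $(i,j)$-plane, keeping the other coordinates zero.

Finally, the condition in (b) says that the $n$ columns of $S$ are distinct up to sign. This requires $2^{|S|-1}\ge n$, and it can be achieved with $1+\lceil\log_2n\rceil$ rows. ∎

## 6. The upper bound in Theorem C

Parametrize $f,g\in\mathcal C_k$ by arc length. Constants in this section depend only on $n$ and $k$. Let $\delta>D_{S_0}(f,g)$ and put
$$\varepsilon=C_0\delta^{2/3},\qquad R=K\varepsilon,$$
where $C_0$ and $K>48$ are large constants chosen below. Since $d_H\le2k$, we may assume that $\delta$ is small. In particular, we assume $2\delta\le\varepsilon\le1$ and $R\le1/(kn)$.

We show that every point of the curve $f$ is within distance $\sqrt n\,R$ of the curve $g$. By symmetry this proves the bound.

Suppose not. After a translation, $f(\theta_0)=0$ and $g$ misses the cube $[-R,R]^n$. Fix $i$ maximizing $|f_i'(\theta_0)|$. We will use the rank invariants to count crossings of a small rectangle perpendicular to $e_i$.

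**Step 1: a crossing functional.** Let $Q:\mathbb R^n\to\mathbb R$ be continuous, and let $\tau\in(\varepsilon,2\varepsilon)$. Call a point *high* if $Q\ge\tau$ there, and *low* if $Q<-\tau$. Let $\mathrm{cr}(Q,\gamma)$ be the number of changes between high and low along an arc $\gamma$, ignoring all other points. On a closed curve, count cyclically. This number is finite, and it is additive when we cut at high or low points.

Take thresholds
$$c\in[-R/8,R/8],\qquad a_j\in[-3R/4,-R/2],\qquad b_j\in[R/2,3R/4]\qquad(j\ne i).$$
For $t\in\prod_{j\ne i}\{a_j,b_j\}$, put $\sigma(t)=(-1)^{\#\{j:\,t_j=a_j\}}$ and
$$Q_t^0(z)=\max_{j\ne i}(z_j-t_j),\qquad Q_t^\pm(z)=\max\big(Q_t^0(z),\pm(z_i-c)\big).$$
Call these $3\cdot2^{n-1}$ functions the *tests*, and define
$$\Lambda(\gamma)=\sum_t\sigma(t)\big[\mathrm{cr}(Q_t^+,\gamma)+\mathrm{cr}(Q_t^-,\gamma)-\mathrm{cr}(Q_t^0,\gamma)\big].$$

The *slabs* are the sets $\{|z_j-a_j|\le2\varepsilon\}$ and $\{|z_j-b_j|\le2\varepsilon\}$, together with the *central slab* $\{|z_i-c|\le2\varepsilon\}$. A point in no slab is *clear*. A clear point is high or low for every test, so $\Lambda$ is additive when we cut at clear points.

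We evaluate $\Lambda$ on two kinds of arcs.

An arc is *idle* if it misses the central slab, or if for some $j\ne i$ its coordinate $z_j$ avoids $[a_j-2\varepsilon,b_j+2\varepsilon]$. In the first case, one of $Q_t^\pm$ is high throughout, and the other has the same high and low points as $Q_t^0$. In the second case, the high and low points do not depend on $t_j$, so the terms cancel in pairs. Thus $\Lambda=0$ on idle arcs.

An arc is *inner* if $a_j+2\varepsilon<z_j<b_j-2\varepsilon$ on it for all $j\ne i$. Then only $t=(b_j)_j$ contributes, and
$$\Lambda(\gamma)=\mathrm{cr}(z_i-c,\gamma)+\mathrm{cr}(c-z_i,\gamma)\ge0. \tag{5}$$

**Step 2: choosing the thresholds.** Cut both curves into a bounded number of arcs of length at most $1/(2k\sqrt n)$. On each arc, some coordinate $z_l$ has speed at least $1/(2\sqrt n)$ throughout. Cut the arc again where $z_l=\pm R$. Each resulting arc either has $|z_l|\ge R$ throughout, and so is idle, or is *short*, meaning that its length is at most $4\sqrt n\,R$.

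Choose the thresholds independently and uniformly from their intervals. A given cut point lies in a given slab with probability $O(1/K)$.

A short arc contains an $\varepsilon$-dense set of $O(K)$ points. Each of these lies within $3\varepsilon$ of two given thresholds, in different coordinates, with probability $O(1/K^2)$. Two slabs in the same coordinate are disjoint. So the arc contains a point lying in two slabs with probability $O(1/K)$.

For large $K$ we can therefore fix thresholds such that all cut points are clear and no point of a short arc lies in two slabs. On a short arc, the preimages of the slabs are then disjoint compact sets. Finitely many further cuts at clear points divide it into pieces that each meet at most one slab. Such a piece is idle unless it meets the central slab and is inner.

An inner piece that meets the central slab enters $[-R,R]^n$. So all pieces of $g$ are idle, and $\Lambda(g)=0$.

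For $|\theta-\theta_0|\le1/(3k\sqrt n)$ we have $|f_i'|\ge2/(3\sqrt n)$ and $|f_j'|\le2|f_i'|$ for all $j$. Since $R\le1/(kn)$, the curve $f$ has a subarc on which $z_i$ runs monotonically through $[c-2\varepsilon,c+2\varepsilon]\subset[-R/6,R/6]$, while $|z_j|\le R/3$ for $j\neq i$.

This subarc contains no clear point, so it lies in one piece. That piece is not idle. It is therefore inner, and its value in (5) is positive. All other pieces contribute nonnegatively. Hence
$$\Lambda(f)>0=\Lambda(g)\qquad\text{for every }\tau\in(\varepsilon,2\varepsilon). \tag{6}$$

**Step 3: choosing $\tau$.** Fix a test $Q$, and put $r_f(\tau)=\rho_{Q\circ f}(-\tau,\tau)$. This function is nonincreasing in $\tau$. We have
$$\mathrm{cr}(Q,f)=\begin{cases}2r_f(\tau)&\text{if }\max Q\circ f\ge\tau,\\0&\text{otherwise.}\end{cases} \tag{7}$$
Indeed, in the first case each component of $\{Q\circ f<\tau\}$ that contains a low point gives exactly two changes.

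Next we bound $r_f$. Choose a low point in each component counted by $r_f(\tau)$. Between two consecutive chosen points there is a high point. On the arc between them, one of the terms in the maximum defining $Q\circ f$ reaches $\tau$, although it is below $-\tau$ at both ends. This term has $k$-Lipschitz derivative, so the length $L$ of the arc satisfies $kL^2/8\ge2\tau$. Therefore
$$r_f(\tau)\le1+\tfrac k4\sqrt{k/\tau}. \tag{8}$$

On the two curves, each test has the form $\max_j(s_jz_j-p_j)$ with $s\in S_0$; for $Q_t^0$, take $p_i$ very large. So (1) gives $r_f(\tau+\delta)\le r_g(\tau)\le r_f(\tau-\delta)$. With (8), this yields
$$\int_\varepsilon^{2\varepsilon}|r_f-r_g|\,d\tau\le\int_\varepsilon^{2\varepsilon}\big(r_f(\tau-\delta)-r_f(\tau+\delta)\big)\,d\tau\le2\delta\,r_f(\varepsilon/2)\le C\delta\varepsilon^{-1/2}.$$

Each single function $\pm z_j$ also has the form above on the two curves. By (1), the extreme values of $f_j$ and $g_j$ differ by at most $\delta$. Hence $|\max Q\circ f-\max Q\circ g|\le\delta$.

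Since $r_f-r_g$ is integer valued, (7) now shows that $\mathrm{cr}(Q,f)=\mathrm{cr}(Q,g)$ for all tests simultaneously, outside a set of $\tau$ of measure at most
$$C'\delta\varepsilon^{-1/2}=C'C_0^{-3/2}\,\varepsilon .$$
For large $C_0$ this is less than $\varepsilon$. So $\Lambda(f)=\Lambda(g)$ for some $\tau\in(\varepsilon,2\varepsilon)$, contradicting (6). ∎

## 7. The exponent 2/3 is optimal

The two curves will differ in the position of a step of height $\eta=q^{-2}$. Nearby bumps will supply a ladder of bars with spacing at most $q^{-3}$, which hides the difference.

**Construction.** Fix a smooth embedded closed plane curve containing the segment $[-3,3]\times\{0\}$. We replace this segment by the graph of a function $\phi$ with values in $[0,\eta]$.

Fix a smooth $\omega:[0,1]\to[0,1]$ that vanishes near $0$ and $1$, is nondecreasing up to $\omega(1/2)=1$, and is nonincreasing afterwards. Define $\phi$ as follows.

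* On $[-3,-2]$, let $\phi=0$.
* On $A_j=[-2+\frac{j-1}q,-2+\frac jq]$, for $1\le j\le q$, let $\phi(x)=\frac{j\eta}q\,\omega\big(q(x+2)-j+1\big)$.
* On $[-1,1]$, let $\phi=\eta\zeta$. Here $\zeta$ is smooth, nondecreasing from $0$ to $1$, and constant near $\pm1$.
* On $[1,2]$, let $\phi(x)=\eta-\phi(-x)$.
* On $[2,3]$, let $\phi$ be $\eta$ times a fixed smooth cutoff from $1$ to $0$.

For $f=f_q$ use a fixed $\zeta$ with $\zeta(0)=1$. For $g=g_q$ use a fixed $\zeta$ that vanishes on $[-1,1/2]$. If $n>2$, set the remaining coordinates to zero.

We have $|\phi'|=O(1/q)$ and $|\phi''|=O(1)$. So the curves lie in one class $\mathcal C_k$ and converge in $C^1$ to the original curve. For large $q$ they are embedded, and the point $(0,\eta)$ of $f$ is at distance $\eta$ from $g$.

**Comparing the barcodes.** Fix $s,\lambda,p$. Consider $F=\max_i\lambda_i(s_iz_i-p_i)$ on each of the two curves, using $x$ as the parameter on the graph. The two functions agree outside $[-1,1]$. We show that their bottleneck distance is at most $\eta/q=q^{-3}$.

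If $s_1=s_2$, both functions are monotone on $[-1,1]$ with the same end values. They then have the same rank function, and so the same barcode.

The two cases with $s_1\neq s_2$ are exchanged by $(x,y)\mapsto(-x,\eta-y)$. This map preserves the form of the graph over $[-2,2]$, with another admissible $\zeta$, and we use nothing else about the curves. So assume $s_1=1$ and $s_2=-1$. On the graph,
$$F(x)=\max\big(\ell(x),\,H-\lambda_2\phi(x)\big),$$
where $\ell$ is continuous and nondecreasing and $H$ is a constant.

If $\ell(-1)\ge H$, the two functions coincide. Otherwise put
$$\beta=\max\big(\ell(-1),H-\lambda_2\eta\big),\qquad b_j=H-j\lambda_2\eta/q,\qquad J=\{1\le j<q:b_j\ge\beta\}.$$
Let $A_0=[-1,1+\frac1{2q}]$. On $A_0$, the function $\phi$ rises monotonically from $0$ to $\eta$ and then falls monotonically to $0$. The following facts hold for both curves.

1. On each $A_j$ with $j\in J\cup\{0\}$, every sublevel set of $F$ is an interval or is empty, and $F\ge H$ at the endpoints.
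2. For $j\in J$, the minimum of $F$ on $A_j$ is $b_j$.
3. The minimum of $F$ on $A_0$ lies in $[\beta,H]$. Call it $b_f$ or $b_g$, according to the curve.
4. We have $F\le H$ on $[-2,-1]$, and $\min_{A_q}F\le\beta$.

Define $F_*$ by replacing $F$ with $\max(F,H)$ on the intervals $A_j$, $j\in J\cup\{0\}$. It is continuous, and it is the same function for both curves.

For $v\le H$, the components of $\{F<v\}$ are those of $\{F_*<v\}$, together with one component in each modified interval whose minimum is below $v$.

For $v>H$, the two sublevel sets coincide. All points where $F\ne F_*$ lie in the component containing $A_q$. By facts 2–4, the modification does not change the minimum on that component.

Thus the barcode of $F$ consists of the barcode of $F_*$, the bars $(b_j,H]$ for $j\in J$, and one further bar, $(b_f,H]$ or $(b_g,H]$.

Add the empty bar $(b_0,H]$ to both lists of extra bars. The points $b_j$ with $j\in J\cup\{0\}$ cut $[\beta,H]$ into intervals of length at most $\eta/q$. Match the extra bars in order of birth. No $b_j$ lies strictly between two matched births, so each birth moves by at most $\eta/q$. Hence $D_{\Sigma_n}(f,g)\le q^{-3}$, which completes the proof of Theorem C. ∎

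## 8. Proof of Theorem D

Suppose that $f_\nu,g_\nu\in\mathcal K$ satisfy $d_F(f_\nu,g_\nu)>\nu\,d_H(f_\nu,g_\nu)$. Since $d_F$ is bounded on $\mathcal K$, we have $d_H(f_\nu,g_\nu)\to0$. Pass to a subsequence with $f_\nu\to f$ and $g_\nu\to g$ in $\mathcal K$. The limits have the same image, so $f\sim g$ by Lemma 1. After composing every $g_\nu$ with one fixed diffeomorphism, we may assume $g_\nu\to f$ in $C^1$.

**A reparametrization.** Choose linear maps $L_x:\mathbb R^n\to T_x^*M$, smooth in $x$, such that $L_x\circ d_xf$ is invertible. For example, take the transpose of the differential of a smooth map that is $C^1$-close to $f$.

The maps $(x,y)\mapsto L_x(g_\nu(y)-f_\nu(x))$ converge in $C^1$ to $L_x(f(y)-f(x))$. This limit vanishes on the diagonal, and its $y$-derivative is invertible there. By the implicit function theorem and compactness, for large $\nu$ there are maps $h_\nu\to\mathrm{id}$ in $C^1$ with
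$$L_x\big(g_\nu(h_\nu(x))-f_\nu(x)\big)=0\qquad(x\in M).$$
For large $\nu$ they are diffeomorphisms.

Let $\varepsilon_\nu=\|g_\nu\circ h_\nu-f_\nu\|_\infty$, attained at $x_\nu$. Then $\varepsilon_\nu\ge d_F(f_\nu,g_\nu)>0$. Also $\varepsilon_\nu\to0$ and $d_H(f_\nu,g_\nu)/\varepsilon_\nu\to0$.

**Rescaling.** Put $Z_\nu(z)=(z-f_\nu(x_\nu))/\varepsilon_\nu$. Pass to a subsequence such that $x_\nu\to x$ and $Z_\nu(g_\nu(h_\nu(x_\nu)))\to a_1$. The limit $a_1$ is a unit vector in $\ker L_x$, so $a_1\notin T_xf$.

Write $f^{-1}(f(x))=\{y^1=x,y^2,\dots,y^r\}$ and $T_j=T_{y^j}f$. These planes are distinct because $f$ is clean. In a chart at $y^j$, convergence in $C^1$ gives
$$g_\nu(y)-g_\nu(y')=d_{y^j}f(y-y')+o(|y-y'|)\qquad(y,y'\to y^j,\ \nu\to\infty). \tag{9}$$
The same holds for $f_\nu$.

For $j\ge2$, take a small closed ball $B_j$ around $y^j$. Along a further subsequence, a point of $Z_\nu(g_\nu(B_j))$ nearest the origin either tends to infinity or converges to some $a_j$. Discard the indices of the first kind. By (9), every finite subsequential limit of points of $Z_\nu(g_\nu(M))$ lies in $\bigcup_j(a_j+T_j)$.

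By (9) for $f_\nu$, every point of $T_1$ is a limit of points of $Z_\nu(f_\nu(M))$. Since $d_H(f_\nu,g_\nu)/\varepsilon_\nu\to0$, it is also a limit of points of $Z_\nu(g_\nu(M))$. So $T_1$ is covered by finitely many affine $m$-planes, none equal to $T_1$. This is impossible. Hence $d_F\le C_{\mathcal K}\,d_H$.

**The consequences.** Statement (i) now follows from Theorem C.

For (ii), suppose $D_S(f_\nu,g_\nu)\to0$. Every subsequential limit $(f,g)$ in $\mathcal K\times\mathcal K$ has $D_S(f,g)=0$. So $\rho_{sf}=\rho_{sg}$ for all $s\in S$, and $f(M)=g(M)$ by Theorem A. Hence $d_H(f_\nu,g_\nu)\to0$, and therefore $d_F(f_\nu,g_\nu)\to0$. ∎

## 9. Limits of the results

Cleanness cannot be dropped from the conclusion $f\sim g$; see [8, Figure 4].

Two questions remain open. For $2\le m\le n-2$, our result for non-generic immersions uses the persistence module, and I do not know whether the rank invariant suffices. For $m\ge2$, Theorem D(ii) gives no rate.

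## References

1. S. Biasotti, A. Cerri, P. Frosini, D. Giorgi, C. Landi, *Multidimensional size functions for shape comparison*, J. Math. Imaging Vision 32 (2008), 161–179.
2. A. Cerri, M. Ethier, P. Frosini, *On the geometrical properties of the coherent matching distance in 2D persistent homology*, arXiv:1801.06636.
3. A. Cerri, C. Landi, *Stability of persistence spaces of vector-valued continuous functions*, arXiv:1305.6425.
4. E. Chambers, S. S. Mukherjee, K. Turner, *The Reeb transform*, arXiv:2610.03126.
5. F. Chazal, V. de Silva, M. Glisse, S. Oudot, *The structure and stability of persistence modules*, arXiv:1207.3674.
6. D. Cohen-Steiner, H. Edelsbrunner, J. Harer, Y. Mileyko, *Lipschitz functions have $L_p$-stable persistence*, Found. Comput. Math. 10 (2010), 127–139.
7. J. Curry, S. Mukherjee, K. Turner, *How many directions determine a shape and other sufficiency results for two topological transforms*, arXiv:1805.09782.
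8. P. Frosini, C. Landi, *Uniqueness of models in persistent homology: the case of curves*, Inverse Problems 27 (2011), 124005. Numbering follows arXiv:1012.5783.
9. R. Ghrist, R. Levanger, H. Mai, *Persistent homology and Euler integral transforms*, arXiv:1804.04740.
10. M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.
11. H. A. Harrington, U. Tillmann, M. Torras-Pérez, *The fiber of multiparameter persistent homology for simplicial complexes*, arXiv:2608.04640.
12. K. Turner, S. Mukherjee, D. M. Boyer, *Persistent homology transform for modeling shapes and surfaces*, Information and Inference 3 (2014), 310–344.
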